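\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Geodesic orbit pseudo $H$-type nilmanifolds]
{Geodesic orbit pseudo-Riemannian $H$-type nilmanifolds: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Furutani, Markina, and Nikonorov determined which pseudo $H$-type Lie groups built on minimal admissible Clifford modules are geodesic orbit. We give a short proof of their theorem. One family of initial vectors shows that the geodesic orbit property forces half of the module to consist of pure spinors, and this leaves only the signatures $(0,1)$, $(1,2)$, and $(3,4)$. In signature $(3,4)$, one formula realizes every geodesic, null or not, as an orbit. The proof applies to all admissible modules, and it shows that in signature $(1,2)$ the module has to be isotypic.
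\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

A homogeneous pseudo-Riemannian manifold is {\it geodesic orbit} (GO) when each of its geodesics is traced out by a one-parameter group of isometries. The Riemannian theory begins with O.~Kowalski and L.~Vanhecke~\cite{KV} and is surveyed in~\cite{BN}. In indefinite signature, the group parameter along a null geodesic need not be affine~\cite{DK,Bar}. We allow this, but the results below are the same if it is forbidden. The basic examples of GO manifolds are the naturally reductive ones.

\begin{definition}\label{def.nr}
A pseudo-Riemannian manifold is {\it naturally reductive} if it has a transitive Lie group of isometries $G$ and a reductive decomposition $\mathfrak g=\mathfrak g_o\oplus\mathfrak m$, with $\mathfrak g_o$ the isotropy algebra of a point $o$, such that
$$
\langle [T,Q]_{\mathfrak m},R\rangle+\langle Q,[T,R]_{\mathfrak m}\rangle=0\qquad\text{for all } T,Q,R\in\mathfrak m .
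$$
\end{definition}

We are concerned with the following groups, due to A.~Kaplan~\cite{Kap80} in the definite case and to P.~Ciatti~\cite{Cia} in general.

\begin{definition}\label{def.H}
Let $\mathfrak z=\mathbb R^{r,s}$, with $r$ positive and $s$ negative directions. An {\it admissible module} for $\Cl(\mathbb R^{r,s})$ is a finite-dimensional real space $\mathfrak v\neq0$ with a non-degenerate symmetric bilinear form and a linear map $J\colon\mathfrak z\to\mathfrak{so}(\mathfrak v)$ such that
\begin{equation}\label{eq.cl}
J_UJ_W+J_WJ_U=-2\langle U,W\rangle\Id,\qquad U,W\in\mathfrak z .
\end{equation}
It is {\it minimal} if its dimension is the least possible for the given $(r,s)$. The rule $\langle [X,Y],Z\rangle=\langle J_ZX,Y\rangle$, for $X,Y\in\mathfrak v$ and $Z\in\mathfrak z$, makes the orthogonal sum $\mathfrak n=\mathfrak z\oplus\mathfrak v$ a 2-step nilpotent Lie algebra with centre $\mathfrak z$. Its simply connected group, with the resulting left invariant metric, is the {\it pseudo $H$-type group} $N_{r,s}(\mathfrak v)$.
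\end{definition}

Kaplan~\cite{Kap83} found among the Riemannian $H$-type groups the first GO manifolds that are not naturally reductive. C.~Riehm then settled the Riemannian case.

\begin{theorem}[\cite{Rie}]
A Riemannian $H$-type group is GO exactly in the following cases: $\dim\mathfrak z\le3$; $\dim\mathfrak z\in\{5,6\}$ and $\dim\mathfrak v=8$; $\dim\mathfrak z=7$ and $\mathfrak v$ is isotypic of dimension $8$, $16$, or $24$.
\end{theorem}

V.~del Barco~\cite{Bar} showed that the six-dimensional group $N_{1,1}$ is not GO. The general answer for minimal modules is due to K.~Furutani, I.~Markina, and Yu.G.~Nikonorov.

\begin{theorem}[{\cite[Theorem 2]{FMN1}}]\label{th.min}
Let $s\ge1$, let $\mathfrak v$ be a minimal admissible module, and let $N=N_{r,s}(\mathfrak v)$.

{\rm 1)} $N$ is naturally reductive, and so GO, if and only if $(r,s)$ is $(0,1)$ or $(1,2)$.

{\rm 2)} $N$ is GO without being naturally reductive if and only if $(r,s)=(3,4)$.

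{\rm 3)} For every other $(r,s)$, $N$ is not GO.
\end{theorem}

The proof in~\cite{FMN1} excludes the signatures in several batches, by means of matrix computations, totally geodesic subgroups, systems of involutions, and Bott periodicity. It treats $N_{3,4}$ by analysing minors of $8\times15$ matrices, and its authors ask for a shorter argument there. Their sequel~\cite{FMN2} considers arbitrary admissible modules. It takes the excluded signatures from~\cite{FMN1}, and it handles $N_{3,4}$ anew in adapted bases, according to the causal types of the two components of the initial vector.

The purpose of this paper is a short proof of Theorem~\ref{th.min} that relies on neither of these works. Minimality plays no role until the last lines, so we prove the following statement. Here $J_i=J_{Z_i}$ for an orthonormal basis $Z_1,\dots,Z_{r+s}$ of $\mathfrak z$, with the positive vectors listed first.

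\begin{theorem}\label{th.all}
Let $s\ge1$ and let $\mathfrak v$ be any admissible module. Then $N_{r,s}(\mathfrak v)$ is GO if and only if one of the following holds:

{\rm a)} $(r,s)=(0,1)$;

{\rm b)} $(r,s)=(1,2)$ and $\mathfrak v$ is isotypic, that is, $J_1J_2J_3=\pm\Id$;

{\rm c)} $(r,s)=(3,4)$ and $\dim\mathfrak v=8$.

\noindent It is naturally reductive in cases {\rm a)} and {\rm b)}, and not in case {\rm c)}.
\end{theorem}

This statement agrees with~\cite[Theorem 2]{FMN2}, except that the isotypy condition in b) is absent there. The condition cannot be dropped, see Remark~\ref{re.12}.

The proof has two steps. For necessity, we take a negative unit vector $Z\in\mathfrak z$ and test the GO property on the initial vectors $Z+X+J_WX$ with $J_ZX=X$ and $W\perp Z$. It follows that every such $X\ne0$ is a pure spinor for $Z^\perp$, which is possible only in low dimensions. For sufficiency in case c), we write down the required derivation in terms of a projection of rank one, see~\eqref{eq.B}. We quote four standard facts: the description of the isometry group, the Geodesic Lemma, the isomorphism $\Cl(\mathbb R^{r,r})\cong\operatorname{Mat}(2^r,\mathbb R)$, and the existence of the split octonions.

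Section~\ref{se.aux} contains the GO criterion and some consequences of~\eqref{eq.cl}. Section~\ref{se.nr} deals with natural reductivity, Section~\ref{se.nec} with the necessity of a)--c), and Section~\ref{se.34} with $N_{3,4}$. Theorems~\ref{th.all} and~\ref{th.min} are deduced in Section~\ref{se.proof}.

\section{Auxiliary results}\label{se.aux}

We write $N=N_{r,s}(\mathfrak v)$, $m=r+s$, $n=\dim\mathfrak v$, and $\mathbf V=J(\mathfrak z)$. The normalizer of $\mathbf V$ in $\mathfrak{so}(\mathfrak v)$ is denoted by $\mathbf N$.

\begin{prop}[{\cite[Section 4]{DBO}}]\label{pr.iso}
The full isometry group of a pseudo $H$-type group $N$ is $N\rtimes H$, where $H$ is the group of its isometric automorphisms.
\end{prop}

By the definition of the bracket, $H$ consists of the pairs $(\varphi,\psi)\in O(\mathfrak z)\times O(\mathfrak v)$ with $\psi J_W\psi^{-1}=J_{\varphi W}$ for all $W\in\mathfrak z$. Its Lie algebra is
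\begin{equation}\label{eq.h}
\mathfrak h=\{(C,A)\in\mathfrak{so}(\mathfrak z)\times\mathfrak{so}(\mathfrak v)\mid [A,J_W]=J_{CW}\ \text{ for all } W\in\mathfrak z\}.
\end{equation}
For such groups the Geodesic Lemma of~\cite{DK} takes the following form, whose Riemannian version goes back to~\cite{Kap83,Gor}.

\begin{prop}[{see \cite[Theorem 3.3]{Bar}}]\label{pr.go}
Let $Z\in\mathfrak z$, $X\in\mathfrak v$, and $D=(C,A)\in\mathfrak h$. The orbit $\exp\bigl(t(Z+X+D)\bigr)\cdot e$ is a geodesic up to reparametrization if and only if
\begin{equation}\label{eq.go}
CZ+kZ=0,\qquad AX+kX=J_ZX
\end{equation}
for some $k\in\mathbb R$. It is a geodesic with affine parameter $t$ if and only if \eqref{eq.go} holds with $k=0$. Thus $N$ is GO if and only if \eqref{eq.go} can be solved for $D$ and $k$ whatever $Z$ and $X$ are.
\end{prop}

Indeed, put $T=Z+X$. In the left invariant frame the orbit has velocity $e^{tD}T$, and $\nabla_TT=-J_ZX$. So its acceleration at $t=0$ is $CZ+AX-J_ZX$, and \eqref{eq.go} says that this equals $-kT$.

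The facts in the next lemma are well known.

\begin{lemma}\label{le.cl}
For every admissible module the following hold.

{\rm 1)} $\tr(J_UJ_W)=-n\langle U,W\rangle$ for $U,W\in\mathfrak z$. In particular, $J$ is injective.

{\rm 2)} If $m\ge4$, then $\tr(J_UJ_WJ_Z)=0$ for $U,W,Z\in\mathfrak z$.

{\rm 3)} $n\ge m+1$.

{\rm 4)} For each $A\in\mathbf N$ there is a unique $C$ with $(C,A)\in\mathfrak h$.

{\rm 5)} $[\mathbf V,\mathbf V]\subset\mathbf N$ and $\dim[\mathbf V,\mathbf V]=\binom m2$.
\end{lemma}

\begin{proof}
1) Take the trace of~\eqref{eq.cl}.

2) The product $J_iJ_jJ_k$ anticommutes with the invertible operator $J_l$ for any $l\notin\{i,j,k\}$, so it is traceless.

3) By~\eqref{eq.cl} and skew-symmetry, $\langle J_UY,J_WY\rangle=\langle U,W\rangle\langle Y,Y\rangle$. If $Y\in\mathfrak v$ is non-null, then $Y,J_1Y,\dots,J_mY$ are therefore non-null and pairwise orthogonal.

4) The equation $J_{CW}=[A,J_W]$ defines $C$. It is skew-symmetric by 1), because $\tr([A,J_W]J_W)=0$.

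5) The space $[\mathbf V,\mathbf V]$ is spanned by the operators $J_iJ_j=\frac12[J_i,J_j]$, $i<j$, and
$$
[J_iJ_j,J_W]=2\langle Z_i,W\rangle J_j-2\langle Z_j,W\rangle J_i .
$$
So these operators lie in $\mathbf N$, and the corresponding maps $C$ form a basis of $\mathfrak{so}(\mathfrak z)$.
\end{proof}

\section{Naturally reductive pseudo-Riemannian $H$-type nilmanifolds}\label{se.nr}

For the group $G=N\rtimes H$, the next criterion is contained in a theorem of G.P.~Ovando \cite[Theorem 3.2]{Ov}. We include a proof that covers every transitive group $G$.

\begin{prop}\label{pr.nr}
$N$ is naturally reductive if and only if $[\mathbf V,\mathbf V]\subset\mathbf V$.
\end{prop}

\begin{proof}
The identity in Definition~\ref{def.nr} is the polarized form of $\langle[T,Q]_{\mathfrak m},T\rangle=0$ for $T,Q\in\mathfrak m$. By the Geodesic Lemma~\cite{DK}, the latter says that all orbits $\exp(tT)\cdot o$, $T\in\mathfrak m$, are geodesics with affine parameter $t$.

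Suppose that $N$ is naturally reductive, and take $o=e$. By Proposition~\ref{pr.iso}, $\mathfrak m\subset\mathfrak n\oplus\mathfrak h$ is the graph of a linear map $T\mapsto(C_T,A_T)$ from $\mathfrak n$ to $\mathfrak h$. Proposition~\ref{pr.go} gives $A_ZX+A_XX=J_ZX$ for all $Z\in\mathfrak z$ and $X\in\mathfrak v$. Setting $Z=0$ shows that $A_XX=0$. Hence $J_Z=A_Z\in\mathbf N$, that is, $[\mathbf V,\mathbf V]\subset\mathbf V$.

Conversely, let $[\mathbf V,\mathbf V]\subset\mathbf V$. Lemma~\ref{le.cl} gives a unique $D_Z=(C_Z,J_Z)\in\mathfrak h$ for each $Z$, and $C_ZZ=0$ because $[J_Z,J_Z]=0$. By uniqueness, $\Ad(\varphi,\psi)D_Z=D_{\varphi Z}$ for $(\varphi,\psi)\in H$. So $\mathfrak m=\{Z+X+D_Z\}$ is an $\Ad(H)$-invariant complement to $\mathfrak h$, and all its elements satisfy~\eqref{eq.go} with $k=0$.
\end{proof}

\begin{prop}\label{pr.ab}
In cases {\rm a)} and {\rm b)} of Theorem~\ref{th.all}, $N$ is naturally reductive, hence GO.
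\end{prop}

\begin{proof}
In case a), $[\mathbf V,\mathbf V]=0$. In case b), $J_iJ_j=\pm J_k$ whenever $\{i,j,k\}=\{1,2,3\}$. Apply Proposition~\ref{pr.nr}.
\end{proof}

\section{Necessary conditions for the geodesic orbit property}\label{se.nec}

Throughout this section $s\ge1$ and $N$ is GO. Put $Z=Z_m$, so that $\langle Z,Z\rangle=-1$, and let $\mathfrak z_0=Z^\perp\cong\mathbb R^{r,s-1}$. Since $J_Z^2=\Id$, we have
$$
\mathfrak v=\mathfrak v_+\oplus\mathfrak v_-,\qquad \mathfrak v_\pm=\ker(J_Z\mp\Id).
$$
Both summands have dimension $n/2$, because the skew-symmetric operator $J_Z$ is traceless. For $W\in\mathfrak z_0$, the operator $J_W$ anticommutes with $J_Z$ and so maps $\mathfrak v_\pm$ into $\mathfrak v_\mp$. For $X\in\mathfrak v_+$ we set
$$
L(X)=\{U\in\mathfrak z_0\mid J_UX=0\},
$$
and we write $L(X)^\perp$ for its orthogonal complement in $\mathfrak z_0$. The next lemma is the only place where the GO property is used.

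\begin{lemma}\label{le.pure}
$L(X)=L(X)^\perp$ for every non-zero $X\in\mathfrak v_+$. Consequently $s=r+1$ and $\dim L(X)=r$.
\end{lemma}

\begin{proof}
Let $W\in\mathfrak z_0$, and let $(C,A)$ and $k$ solve~\eqref{eq.go} for the initial vector $Z+(X+J_WX)$. From $\langle CZ,Z\rangle=0$ we get $k=0$ and $CZ=0$. Hence $C$ preserves $\mathfrak z_0$. Also $A$ commutes with $J_Z$ by~\eqref{eq.h}, so it preserves $\mathfrak v_+$ and $\mathfrak v_-$. The equation $A(X+J_WX)=X-J_WX$ therefore splits into
$$
AX=X,\qquad AJ_WX=-J_WX .
$$
It follows that $J_{CW}X=[A,J_W]X=-2J_WX$, that is,
$$
CW+2W\in L(X).
$$
If $W\in L(X)^\perp$, this gives $0=\langle CW+2W,W\rangle=2\langle W,W\rangle$. Thus $L(X)^\perp$ is totally isotropic, which means that $L(X)^\perp\subset L(X)$. On the other hand, $\langle U,U\rangle X=-J_U^2X=0$ for $U\in L(X)$. So $L(X)$ is totally isotropic too, and $L(X)\subset L(X)^\perp$.

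Finally, $r+(s-1)=2\dim L(X)\le2\min\{r,s-1\}$, which forces $r=s-1=\dim L(X)$.
\end{proof}

In the language of \'E.~Cartan and C.~Chevalley, all non-zero vectors of $\mathfrak v_+$ are pure spinors. Classically, every half-spinor is pure only in dimensions up to six. The next lemma is a form of this fact for modules that may be reducible. Its proof adapts the idea behind Chevalley's criterion for a sum of two pure spinors to be pure~\cite[Chapter III]{Che}.

\begin{lemma}\label{le.bound}
If $r\ge2$, then $\dim\mathfrak v_+\le1+\binom r2$.
\end{lemma}

\begin{proof}
Fix a non-zero $X\in\mathfrak v_+$. Let $S\subset\mathfrak v_+$ be the span of $X$ and of all $J_WJ_UX$ with $U,W\in\mathfrak z_0$. If $F_1,\dots,F_r$ span a complement to $L(X)$ in $\mathfrak z_0$, then by~\eqref{eq.cl} the vectors $X$ and $J_{F_i}J_{F_j}X$, $i<j$, already span $S$. So $\dim S\le1+\binom r2$, and it suffices to show that $S=\mathfrak v_+$.

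Suppose not, and take any $Y\in\mathfrak v_+\setminus S$. Then $Y\neq0$ and $X+Y\ne0$. For $U\in L(X+Y)$ and $W\in L(Y)$ we have
$$
2\langle U,W\rangle Y=-J_WJ_UY=J_WJ_UX\in S,
$$
so $\langle U,W\rangle=0$. Hence $L(X+Y)\subset L(Y)^\perp=L(Y)$, and therefore $L(X+Y)\subset L(X)$ as well. These three spaces have dimension $r$, so $L(Y)=L(X)$.

Now fix a non-zero $U\in L(X)$. We have shown that $J_U$ vanishes on $\mathfrak v_+\setminus S$, and this set spans $\mathfrak v_+$. Thus $J_U(\Id+J_Z)=0$. Multiply by $J_W$, $W\in\mathfrak z$, and take the trace. Since $m=2r+1\ge5$, parts 1) and 2) of Lemma~\ref{le.cl} give $\langle W,U\rangle=0$ for all $W$, which contradicts $U\ne0$.
\end{proof}

\begin{prop}\label{pr.nec}
If $s\ge1$ and $N$ is GO, then one of the conditions {\rm a)}, {\rm b)}, {\rm c)} of Theorem~\ref{th.all} holds.
\end{prop}

\begin{proof}
By Lemma~\ref{le.pure}, $s=r+1$. If $r=0$, we are in case a).

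Let $r=1$ and $\omega=J_1J_2J_3$. The null lines of $\mathfrak z_0$ are spanned by $Z_1\pm Z_2$. So by Lemma~\ref{le.pure} each $X\in\mathfrak v_+$ satisfies $J_2X=\pm J_1X$, and then $\omega X=J_1J_2X=\mp X$. A vector space is not the union of two proper subspaces, so the sign is the same for all $X\in\mathfrak v_+$. As $\omega$ commutes with $J_1$, it acts by the same scalar on $\mathfrak v_-=J_1\mathfrak v_+$. This is case b).

Let $r\ge2$. The space $\mathfrak v$ is a module over $\Cl(\mathfrak z_0)=\Cl(\mathbb R^{r,r})\cong\operatorname{Mat}(2^r,\mathbb R)$, see \cite[Chapter I, \S4]{LM}, so $n\ge2^r$. Together with Lemmas~\ref{le.cl} and~\ref{le.bound}, this yields
$$
\max\{2^r,\,2r+2\}\le n\le r^2-r+2 .
$$
For $r=2$ this reads $6\le n\le4$. For $r\ge4$ it fails because $2^{r-1}=\sum_j\binom r{2j}>1+\binom r2$. Hence $r=3$ and $n=8$, which is case c).
\end{proof}

\section{Pseudo-Riemannian $H$-type nilmanifold $N_{3,4}$}\label{se.34}

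\begin{prop}\label{pr.34}
If $(r,s)=(3,4)$ and $n=8$, then $N$ is GO and is not naturally reductive.
\end{prop}

\begin{proof}
By Lemma~\ref{le.cl}, $\dim[\mathbf V,\mathbf V]=21>\dim\mathbf V$. So $N$ is not naturally reductive, by Proposition~\ref{pr.nr}.

The same lemma shows that the trace form is non-degenerate on $\mathbf V$, and that $[\mathbf V,\mathbf V]$ is orthogonal to $\mathbf V$. Since $\dim\mathfrak{so}(\mathfrak v)=28=7+21$, we recover the classical description
\begin{equation}\label{eq.spin}
[\mathbf V,\mathbf V]=\{B\in\mathfrak{so}(\mathfrak v)\mid \tr(BJ_W)=0\ \text{ for all } W\in\mathfrak z\}.
\end{equation}

Let $Z\in\mathfrak z$ and $X\in\mathfrak v$ be arbitrary. The vectors orthogonal to both $X$ and $J_ZX$ form a subspace of $\mathfrak v$ of dimension at least $6$, whereas a totally isotropic subspace has dimension at most $4$. So there is a non-null vector $Y$ orthogonal to $X$ and $J_ZX$. Let $P$ be the orthogonal projection of $\mathfrak v$ onto $\mathbb RY$, and set
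\begin{equation}\label{eq.B}
B=J_Z-4\,(PJ_Z+J_ZP).
\end{equation}
This operator is skew-symmetric, because $P$ is symmetric. It commutes with $J_Z$, because $J_Z^2$ is a scalar. It satisfies $BX=J_ZX$, because $PX=PJ_ZX=0$. Finally, for all $W\in\mathfrak z$,
$$
\tr(BJ_W)=\tr(J_ZJ_W)-4\tr\bigl(P(J_ZJ_W+J_WJ_Z)\bigr)=-8\langle Z,W\rangle+8\langle Z,W\rangle\tr P=0 .
$$
Hence $B\in[\mathbf V,\mathbf V]\subset\mathbf N$ by~\eqref{eq.spin}, and $(C,B)\in\mathfrak h$ for some $C$. From $J_{CZ}=[B,J_Z]=0$ we get $CZ=0$. Thus $(C,B)$ solves~\eqref{eq.go} with $k=0$, and $N$ is GO.
\end{proof}

\begin{remark}
The argument works equally for the Riemannian group with $m=7$ and $n=8$. There a unit vector $Z$ turns $\mathfrak v$ into $\mathbb C^4$, and \eqref{eq.B} is the familiar element $\diag(i,i,i,-3i)$ of $\mathfrak{su}(4)\cong\mathfrak{spin}(6)$.
\end{remark}

\section{Proofs of the main results}\label{se.proof}

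Theorem~\ref{th.all} is the combination of Propositions~\ref{pr.ab}, \ref{pr.nec}, and~\ref{pr.34}.

\begin{proof}[Proof of Theorem~\ref{th.min}]
By Theorem~\ref{th.all}, it suffices to check that minimal modules of signatures $(1,2)$ and $(3,4)$ satisfy b) and c), respectively.

For $(r,s)=(1,2)$, the operator $\omega=J_1J_2J_3$ is symmetric, commutes with every $J_i$, and satisfies $\omega^2=\Id$. So $\mathfrak v$ is the orthogonal sum of the two invariant subspaces $\ker(\omega\mp\Id)$. Each of them is non-degenerate, hence is zero or an admissible module. If $\mathfrak v$ is minimal, one of them must be zero, and $\omega=\pm\Id$.

For $(r,s)=(3,4)$, Lemma~\ref{le.cl} gives $n\ge8$. The value $8$ is attained by the split octonions with their norm form~\cite[Chapter 1]{SV}. Their imaginary part has signature $(3,4)$, and left multiplication by an imaginary element $Z$ is skew-symmetric with square $-\langle Z,Z\rangle\Id$. So every minimal module has $n=8$.
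\end{proof}

\begin{remark}\label{re.12}
Let $(\mathfrak v_0,J)$ be a minimal admissible module for $(r,s)=(1,2)$, and let $W\in\mathfrak z$ act on the orthogonal sum $\mathfrak v=\mathfrak v_0\oplus\mathfrak v_0$ by $(J_W,-J_W)$. This module is admissible, and $\omega$ acts on its two summands with opposite signs. By Theorem~\ref{th.all}, the group $N_{1,2}(\mathfrak v)$ is not GO, and so not naturally reductive. Hence the assertion in~\cite{FMN2} that $N_{1,2}$ is naturally reductive for every admissible module needs the isotypy hypothesis. The argument in \cite[Section 3.2]{FMN2} takes $\omega=\Id$ on all minimal summands. Theorem~\ref{th.min} is not affected.
\end{remark}

\end{document}
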